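\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\W}{\mathscr{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\title{An effective Nullstellensatz over imperfect large fields}
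\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cubides Kovacsics and Uribe Rinc\'on characterized largeness, among perfect fields $K$, by a Nullstellensatz for the rational holomorphy ring $A_n(K)$. We remove perfectness in characteristic $p>(n-1)!$. To do so we prove that a large field of characteristic $p>e!$ is existentially closed in every extension of transcendence degree $e$ having a rational place. This is hypothesis (R4) of Anscombe, Dittmann and Fehm in that range; for general imperfect large fields it was known for $e\le3$. We also make the Nullstellensatz effective: for ideals generated in degree $d$ the exponent $(3n)^{2n^2}d^n$ suffices, and the order $d^n$ is optimal. This follows from a version of Greenberg's theorem, valid in every characteristic, which replaces the known doubly exponential bound by one of optimal order in $d$.
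\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be an infinite field and $X=(X_1,\dots,X_n)$. For an ideal $I\subseteq K[X]$, denote by $Z_K(I)$ its set of zeros in $K^n$ and by $J(Z_K(I))$ the vanishing ideal of that set. Call a valuation on an extension of $K$ \emph{rational} if it is trivial on $K$ and has residue field $K$. The \emph{rational holomorphy ring} is
\[
  A_n(K)=\bigcap_v\OO_v,
\]
where $v$ runs over the rational valuations of $K(X)$ with $K[X]\subseteq\OO_v$. Following \cite{CU}, for a ring $K[X]\subseteq A\subseteq K(X)$ we write $A\in\W_{K,n}$ if
\[
  J(Z_K(I))=\{g\in K[X]: g^m\in IA\text{ for some }m\ge1\}\qquad\text{for all ideals }I.
\]
The main theorem of Cubides Kovacsics and Uribe Rinc\'on \cite{CU} says that an infinite \emph{perfect} field is large if and only if $A_n(K)\in\W_{K,n}$ for all $n$. Perfectness enters through a theorem of Kuhlmann, and the exponent $m$ comes from an ultraproduct, which gives no value for it. This leaves two questions:
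\begin{quote}
\emph{Does the theorem hold over imperfect fields such as $\mathbb F_p((t))$? How large must the exponent be?}
\end{quote}

\subsection*{Main results}
For $n,d\ge1$ put
\[
  M(n,d)=(3n)^{2n^2}d^n .
\]
For each $n$, our first theorem answers the first question outside an explicit finite set of characteristics, and the second up to a factor depending only on $n$.

\begin{restatable}{theoremA}{thmNSS}\label{thmA}
Let $K$ be an infinite field and $n\ge2$. Assume that $\operatorname{char}K>(n-1)!$, or that $K$ is perfect, or that $n\le4$. The following are equivalent:
\begin{enumerate}
\item[(i)] $K$ is large;
\item[(ii)] $A_n(K)\in\W_{K,n}$;
\item[(iii)] for every $d\ge1$, every ideal $I\subseteq K[X]$ generated in degree at most $d$, and every $g\in K[X]$,
\[
  g\in J(Z_K(I))\iff g^{M(n,d)}\in IA_n(K).
\]
\end{enumerate}
In \textup{(iii)}, $M(n,d)$ cannot be replaced by any integer smaller than $d^n$.
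\end{restatable}

The exponent does not depend on $K$, on the number of generators of $I$, or on the degree of $g$. The imperfect case rests on the following result.

\begin{restatable}{theoremA}{thmPlaces}\label{thmB}
Let $K$ be a large field of characteristic $p>e!$, and let $F/K$ be an extension of transcendence degree at most $e$ admitting a rational valuation. Then $K$ is existentially closed in $F$.
\end{restatable}

The exponent comes from an approximation theorem which needs no assumption on $K$. The value of a tuple is the least value of its entries.

\begin{restatable}{theoremA}{thmGreenberg}\label{thmC}
Let $K$ be any field and $L/K$ an extension with a henselian rational valuation $v$. Let $f_1,\dots,f_r\in K[X]$ have degree at most $d$, let $x\in\OO_L^n$, and let $0\le\gamma\in vL$. If $v(f_i(x))>M(n,d)\gamma$ for all $i$, then the $f_i$ have a common zero $y\in\OO_L^n$ with $v(y-x)>\gamma$.
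\end{restatable}

We do not settle Theorem~\ref{thmA} for imperfect fields when $n\ge5$ and $p\le(n-1)!$. By Proposition~\ref{prop:criterion}, these cases are equivalent to the cases $e\ge4$, $p\le e!$ left out of Theorem~\ref{thmB}. If the holomorphy ring is formed with discrete valuations only, the theorem holds over every infinite field (Corollary~\ref{cor:discrete}). We do not claim that the factor $(3n)^{2n^2}$ is optimal.

\subsection*{Relation to previous work}
Theorem~\ref{thmB} without restriction on $p$ and $e$ is hypothesis (R4) of Anscombe, Dittmann and Fehm \cite{ADF}. It follows from local uniformization and implies that the existential theory of $\mathbb F_q((t))$ with the parameter $t$ is decidable; see \cite{Dittmann} for further consequences. It is known for perfect $K$ \cite[Thm.~17]{Kuhlmann}, for pseudo-algebraically closed $K$, and, by resolution of threefolds \cite{CP}, for $e\le3$; see \cite[Rem.~2.4]{ADF}. Knaf and Kuhlmann \cite{KK} recently obtained it for function fields after a finite purely inseparable extension of $K$. Theorem~\ref{thmB} requires no extension of $K$, and its bound on $p$ does not involve the degrees of equations defining $F$.

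The number $e!$ comes from Albanese's projection method, which Abhyankar used to resolve threefolds in characteristic $p>5$ \cite{Abhyankar}; see also \cite[Thm.~1.4]{Cutkosky}. Proposition~\ref{prop:albanese} is that method, run along a valuation. Abhyankar continues with embedded resolution of a branch locus, which is unavailable in higher dimension. We instead specialize one variable to an algebraic element of minimal degree, in the manner of key polynomials and minimal pairs \cite{MacLane,APZ}.

Greenberg's theorem \cite{Greenberg} was extended to valuations of higher rank by Moret-Bailly \cite{MB}. Over $K[[t]]$, Rond \cite{Rond} bounded its constant by a polynomial in $d$ whose degree is exponential in the number of variables. Corollary~\ref{cor:greenberg} gives the optimal degree. Exponents of order $d^n$, with better constants than ours, are known for the Nullstellensatz over algebraically closed fields \cite{Kollar} and for real {\L}ojasiewicz inequalities \cite{KS}. Our proof borrows from transcendence theory: the comparison of Hilbert functions follows Chardin and Philippon \cite{Chardin,ChPh}, and the stabilization of dimensions and the descent by successive intersections are modelled on the zero estimates of Nesterenko and Philippon \cite{NP}.

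\subsection*{AI disclaimer}
This paper, including its proofs, was produced by an AI system.

\subsection*{Organization and conventions}
Section~\ref{sec:setup} introduces approximation of valuations by arcs. Sections~\ref{sec:places} and~\ref{sec:greenberg}, which are independent, prove Theorems~\ref{thmB} and~\ref{thmC}. Section~\ref{sec:nss} deduces Theorem~\ref{thmA}.

For a valued field $(F,v)$ we write $\OO_F$, $\fm_F$, $vF$ and $F^h$ for its valuation ring, maximal ideal, value group and henselization. For nonzero $a,b$, the notation $a\sim b$ means $v(a/b-1)>0$. A bar denotes algebraic closure, and $\mult(\fa,R)$ denotes Hilbert--Samuel multiplicity, for which we refer to \cite[\S14]{Matsumura}.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{Rationally valued extensions}

A \emph{rationally valued} extension of $K$ is an extension equipped with a rational valuation. Such an extension is regular \cite[Lemma~2.6.9]{FJ}. We use two standard facts: $K$ is large if and only if it is existentially closed in $K((t))$ \cite{Pop}, and $K$ is existentially closed in the function field of a $K$-variety if and only if the $K$-points of that variety are Zariski dense. We also use Ostrowski's lemma: over a henselian field of characteristic $p$, the degree of a finite extension is the product of its ramification index, its residue degree and a power of $p$.

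\subsection{Approximation by arcs}

\begin{definition}
Let $F/K$ be rationally valued. An \emph{arc} on a $K$-subalgebra $B\subseteq\OO_F$ is a $K$-homomorphism $\psi\colon B\to K[[t]]$ whose reduction modulo $t$ is the residue map. We say that $F$ \emph{has enough arcs} if, for every finitely generated $B$ and every nonzero $h\in B$, some arc on $B$ satisfies $\psi(h)\ne0$.
\end{definition}

This property clearly passes to intermediate fields and to directed unions.

\begin{lemma}\label{lem:arcs}
If $F$ has enough arcs, then so do
\begin{enumerate}
\item[(a)] the henselization $F^h$;
\item[(b)] every valued extension $F(w)$, $w\neq0$, with $v(w)\notin\QQ\,vF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ and $h$ be given in the larger field.

(a) As $vF^h=vF$, we may enlarge $B$ and replace $h$ by a nonzero multiple lying in $\OO_F$. The ring $\OO_{F^h}$ is a filtered colimit of rings $C$ \'etale over finitely generated $K$-subalgebras $B_0\subseteq\OO_F$. Since $B$ is finitely presented, its inclusion factors through such a $C$. We can arrange that $h\in B_0$ and that the two images of $h$ in $C$ agree. By Hensel's lemma, an arc on $B_0$ not killing $h$ extends to a map $C\to K[[t]]$ lifting the residue map $C\to K$. Compose it with $B\to C$.

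(b) Monomials $cw^k$, $c\in F^\times$, with different exponents have different values. Hence every nonzero element of $F(w)$ has the form $m(1+s)/(1+s')$, where $m$ is a monomial and $s,s'$ are sums of monomials of positive value. In particular the residue field is $K$. Write $h$ and nonzero generators of $B$ in this form, and let $c_iw^{k_i}$ be all the monomials that occur. Their values are nonnegative, and positive when $k_i\ne0$. So
\begin{equation}\label{eq:pairs}
  c_i^{-k_j}c_j^{k_i}\in\fm_F\qquad\text{whenever }k_i>0>k_j .
\end{equation}
Let $B_0$ be generated by the elements \eqref{eq:pairs} and those $c_i^{\pm1}$ that lie in $\OO_F$. Choose an arc $\psi$ on $B_0$ not killing the product of these generators. It extends to a map $K[c_i^{\pm1}]_i\to K((t))$. By \eqref{eq:pairs}, the inequalities
\[
  \ord_t\psi(c_i)+k_i\lambda>0\qquad(k_i\ne0)
\]
have a common solution $\lambda\in\QQ$. Substituting a power of $t$ for $t$, we may assume $\lambda\in\ZZ$. Put $\psi(w)=t^\lambda$. Every listed monomial is sent to an element of $K[[t]]\setminus\{0\}$ with the correct residue. The factors $1+s$ and $1+s'$ are therefore sent into $1+tK[[t]]$, and $\psi$ extends to the required arc on $B$.
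\end{proof}

\section{Rational places over imperfect fields}\label{sec:places}

In this section $K$ is an infinite field of characteristic $p>0$. We prove Theorem~\ref{thmB} by induction on the transcendence degree. First we show that $F$ is, after henselization, of small degree over a field $E(y)$. Then we eliminate $y$ without enlarging the residue field.

\subsection{Albanese's projection along a valuation}

\begin{proposition}\label{prop:albanese}
Let $F/K$ be finitely generated and rationally valued, of transcendence degree $e\ge1$. There are an intermediate field $E$ of transcendence degree $e-1$ and an element $y\in F$, transcendental over $E$, such that $[F^h:E(y)^h]\le e!$.
\end{proposition}

\begin{proof}
A nonzero finite-dimensional $K$-subspace $V\subseteq F$ defines a nondegenerate projective variety $X_V\subseteq\mathbb P^{\dim V-1}_K$. Its function field $F_V$ is generated by the ratios of elements of $V$. When $\dim X_V=e$, put $\delta(V)=[F:F_V]\deg X_V$. Call $V$ \emph{admissible} if $\dim X_V=e$ and
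\[
  \delta(V)<(e!+1)(\dim V-e).
\]
Admissible spaces exist. Indeed, on a projective model of $F$ of degree $b$, the forms of degree $D$ give a space with $\delta(V)=bD^e$ and $\dim V=bD^e/e!+O(D^{e-1})$.

Choose an admissible $V$ of minimal dimension. Since $F/K$ is regular, $X_V$ is geometrically integral, and the classical bound for nondegenerate varieties gives $\deg X_V\ge\dim V-e$. Thus $[F:F_V]\le e!$.

Let $f_0\in V$ have minimal value and put $V'=\{f\in V:v(f)>v(f_0)\}$. Because the residue field is $K$, this is a hyperplane of $V$; it is nonzero as $e\ge1$. The centre of $v$ on $X_V$ is the $K$-point $P$ cut out by $V'$, and $X_{V'}$ is the closure of the image of $X_V$ under projection from $P$.

\medskip\noindent\emph{Case 1: $\dim X_{V'}<e$.} For nonzero $f_1\in V'$ we have $F_V=F_{V'}(f_0/f_1)$. Take $E=F_{V'}$ and $y=f_0/f_1$.

\medskip\noindent\emph{Case 2: $\dim X_{V'}=e$.} Let $\mu$ be the multiplicity of $R=\OO_{X_V,P}$. The degree formula for a projection, $\deg X_V=\mu+[F_V:F_{V'}]\deg X_{V'}$, gives $\delta(V)-\delta(V')=[F:F_V]\mu$. As $V$ is admissible and $V'$ is not,
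\begin{equation}\label{eq:albanese}
  [F:F_V]\,\mu\le e!.
\end{equation}
Since $K$ is infinite, $R$ has a system of parameters $x=(x_1,\dots,x_e)$ with $\mult((x),R)=\mu$ \cite[Thm.~14.14]{Matsumura}. The $x_i$ are algebraically independent and $R$ is quasi-finite over $R_0=K[x]_{(x)}$. Hence the henselization $R^h$ is finite over the regular local ring $R_0^h$, and its rank is $\mu$ \cite[Thm.~14.8]{Matsumura}.

The valuation dominates $R$, so there are compatible maps $R^h\to F_V^h$ and $R_0^h\to K(x)^h$. The second is injective, because $R_0^h$ is a domain algebraic over $R_0$. Thus $R^h\otimes_{R_0^h}K(x)^h$ has dimension $\mu$ over $K(x)^h$. Its image in $F_V^h$ is a field containing $R$ and $K(x)^h$, so it is all of $F_V^h$. Therefore $[F_V^h:K(x)^h]\le\mu$. By \eqref{eq:albanese} we may take $E=K(x_1,\dots,x_{e-1})$ and $y=x_e$.
\end{proof}

\subsection{Eliminating one variable}

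Call a torsion-free abelian group \emph{$p'$-divisible} if it is divisible by every integer prime to $p$. If $\Gamma$ is $p'$-divisible and $\Gamma\subseteq\Gamma'\subseteq\QQ\Gamma$, then $\Gamma'/\Gamma$ is a $p$-group and $\Gamma'$ is $p'$-divisible too.

\begin{proposition}\label{prop:eliminate}
Let $F/K$ be rationally valued, and algebraic over $E(y)$, where $K\subseteq E$ and $y$ is transcendental over $E$. Suppose that $[F^h:E(y)^h]<p$. If every algebraic valued extension of $E$ with residue field $K$ has enough arcs, then so does $F$.
\end{proposition}

\begin{proof}
Extend $v$ to $\bar F$, and let $N\subseteq\bar F$ be maximal among the extensions of $F$ with residue field $K$. Then $N$ is henselian. Its value group is divisible: if $\ell$ is prime and $v(c)\notin\ell\,vN$, adjoining an $\ell$-th root of $c$ does not change the residue field.

Let $E_1$ be the relative algebraic closure of $E$ in $N$. It is henselian, and $vE_1$ is $p'$-divisible. Indeed, given $c\in E_1^\times$ and a prime $\ell\ne p$, Hensel's lemma shows that some element of $K^\times c$ is an $\ell$-th power in $N$, hence in $E_1$. Put
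\[
  L=E_1(y)^h,\qquad F_1=FL\subseteq N,\qquad q=[F_1:L]<p .
\]
By Ostrowski's lemma, $q=(vF_1:vL)$. We distinguish two cases according to the set $\Sigma=\{v(y-b):b\in\bar E\}$.

\medskip\noindent\emph{Case 1: $\Sigma$ has no maximum.} Let $\mathcal T$ be a finite set of nonzero polynomials over $E_1$. Choose $\rho\in\Sigma$ with $v(y-b)\le\rho$ for all their roots $b$. Among the $a\in\bar E$ with $v(y-a)>\rho$, take one of minimal degree over $E_1$. Suppose that $g\in\mathcal T$, or that $g$ is a nonzero polynomial over $E_1$ of degree less than $[E_1(a):E_1]$. Every root $b$ of $g$ has $v(y-b)\le\rho$, so $y-b\sim a-b$. Hence
\begin{equation}\label{eq:samevalue}
  g(y)\sim g(a).
\end{equation}
For polynomials of the second kind, \eqref{eq:samevalue} shows that $E_1(a)$ has residue field $K$. So $E_1(a)$ has enough arcs.

Given a finitely generated $B\subseteq\OO_{E_1(y)}$ and a nonzero $h\in B$, let $\mathcal T$ consist of numerators and denominators of $h$ and of nonzero generators of $B$. By \eqref{eq:samevalue}, the substitution $y\mapsto a$ defines a map $B\to\OO_{E_1(a)}$ which preserves residues and does not kill $h$. Thus $E_1(y)$ has enough arcs, and so does $L$ by Lemma~\ref{lem:arcs}(a).

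Since $\mathcal T$ was arbitrary, \eqref{eq:samevalue} also gives $vL\subseteq\QQ\,vE_1$. So $vF_1/vL$ is a $p$-group. Hence $q=1$ and $F\subseteq L$.

\medskip\noindent\emph{Case 2: $\Sigma$ has a maximum $\rho$.} Among the $a\in\bar E$ with $v(y-a)=\rho$, take one of minimal degree $m$ over $E_1$. Let $\phi$ be its minimal polynomial, $E_2=E_1(a)$ and $u=y-a$. We have $\rho\notin v\bar E$. Otherwise, the residue field of $\bar F$ being $\bar K$, we would have $u\sim c$ for some $c\in\bar E$, and $v(y-a-c)>\rho$.

For $b\in\bar E$ there are therefore two possibilities: either $v(a-b)>\rho$ and $y-b\sim u$, or $v(a-b)<\rho$ and $y-b\sim a-b$. By minimality of $m$, \eqref{eq:samevalue} holds for all nonzero $g$ over $E_1$ of degree less than $m$. So $E_2$ has residue field $K$ and enough arcs. Moreover $vE_2$ is $p'$-divisible, and $m$ is a power of $p$ by Ostrowski's lemma.

Let $j$ be the number of roots $b$ of $\phi$, with multiplicity, such that $v(a-b)>\rho$. The relation $v(b-b')>\rho$ partitions the roots into classes. Since $E_1$ is henselian, $\operatorname{Aut}(\bar E/E_1)$ permutes these classes, and it does so transitively. Thus $j$ divides $m$ and is prime to $q$. Factoring $\phi$ gives $v(\phi(y))\in j\rho+v\bar E$. Expanding $\phi(y)$ in $E_2[u]$, we conclude that
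\[
  \phi(y)\sim c_1u^j\qquad\text{for some }c_1\in E_2^\times .
\]

Expansion of polynomials in powers of $\phi$, together with \eqref{eq:samevalue}, gives $vL=vE_2\oplus\ZZ\,v(\phi(y))$. The group $vF_1$ lies in $\frac1q vL=vE_2\oplus\frac1q\ZZ\,v(\phi(y))$, and comparing indices shows that they are equal. By Hensel's lemma there are $c_0\in K^\times$ and $\theta\in F_1$ with $\theta^q=c_0\phi(y)$. Considering values, $\theta$ has degree $q$ over $L$, so $F_1=L(\theta)$.

Hensel's lemma also gives $E_2^\times=K^\times(E_2^\times)^q$. As $j$ is prime to $q$, there is $c_2\in K^\times$ such that $c_0c_1c_2^j$ is a $q$-th power in $E_2$. Choose $w\in\bar F$ with $u=c_2w^q$. Then $E_2(w)^h$ contains $L$, and
\[
  c_0\phi(y)\sim c_0c_1c_2^j\,w^{jq}
\]
shows that $c_0\phi(y)$ is a $q$-th power in it. So $F_1$ embeds over $L$ into $E_2(w)^h$. The embedding preserves valuations because $L$ is henselian. Finally $v(w)\notin\QQ\,vE_2$, so $E_2(w)^h$ has enough arcs by Lemma~\ref{lem:arcs}.
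\end{proof}

\subsection{Existential closedness}

\begin{theorem}\label{thm:arcs}
If $p>e!$, every rationally valued extension $F/K$ of transcendence degree at most $e$ has enough arcs.
\end{theorem}

\begin{proof}
We induct on $\trdeg F/K$. If it is zero, the valuation is trivial and $F=K$. Otherwise we may assume $F/K$ finitely generated, and take $E$ and $y$ from Proposition~\ref{prop:albanese}. Algebraic extensions of $E$ have smaller transcendence degree than $F$, so Proposition~\ref{prop:eliminate} applies.
\end{proof}

\thmPlaces*

\begin{proof}
Any finite subset of $F$ lies in $B[1/h]$ for some finitely generated $B\subseteq\OO_F$ and some nonzero $h\in B$. Theorem~\ref{thm:arcs} gives a $K$-homomorphism $B[1/h]\to K((t))$. So every finite system of polynomial equations over $K$ that is solvable in $F$ is solvable in $K((t))$, and hence in $K$ by largeness. Inequations reduce to equations by adding variables.
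\end{proof}

\section{An effective Greenberg theorem}\label{sec:greenberg}

Throughout this section $k$ is an algebraically closed field of any characteristic and $S=k[X]$. A subscript ${\le}D$ denotes the polynomials of degree at most $D$.

Greenberg's argument passes repeatedly to singular loci, and the degrees can grow doubly exponentially along the way. We first produce the necessary Jacobians in degree linear in $d$. We then show that each of the $n$ steps costs only one such degree.

\subsection{Smooth equations of small degree}

We use Chardin's bound \cite{Chardin}: if a prime $\fq\subseteq S$ defines a variety of dimension $e$ and degree $\delta$, then
\begin{equation}\label{eq:chardin}
  \dim_k S_{\le N}/\fq_{\le N}\le\delta\binom{N+e}{e}\qquad(N\ge1).
\end{equation}

\begin{lemma}\label{lem:radical}
Let $\fq$ be a minimal prime of a nonzero ideal of $S$ generated in degree at most $D$. Then $\fq S_\fq$ is generated by $\fq_{\le n^2D}$.
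\end{lemma}

\begin{proof}
Let $\fq$ have height $s$ and degree $\delta$, and put $e=n-s$, $N=n^2D$ and $\sigma=s(D-1)$. If $e=0$, then $\fq$ is generated in degree one, so assume $e\ge1$. Choose general linear coordinates $T_1,\dots,T_e,U_1,\dots,U_s$, so that the fraction field of $S/\fq$ has degree $\delta$ over $\kappa=k(T)$. Let $G_1,\dots,G_s$ be general linear combinations of the given generators. Then $\fq$ defines an isolated point of $V(G)\subseteq\mathbb A^s_\kappa$, with local ring $C=S_\fq/(G)$.

\emph{Claim: $C$ is spanned over $\kappa$ by the monomials in $U$ of degree at most $\sigma$.} Homogenize the $G_i$ to forms of degree $D$ on $\mathbb P^s_\kappa$, and let $\mathcal K$ be their Koszul complex twisted by $\OO(\sigma)$. Its term in degree $-i$ is a sum of copies of $\OO(\sigma-iD)$. We have $H^i(\OO(\sigma-iD))=0$ for $1\le i\le s$, because $\sigma-sD=-s$. So $H^0(\OO(\sigma))$ surjects onto the hypercohomology group $\mathbb H^0(\mathcal K)$. The complex is exact off the common zeros of the forms, and near our isolated point it is a resolution of $C$. Hence $C$ is a direct summand of $\mathbb H^0(\mathcal K)$, proving the claim.

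Suppose the lemma fails. By Nakayama's lemma, $\fq_{\le N}$ lies in an ideal of colength two of $S_\fq$. Let $\fn\subseteq\fq$ be the contraction of this ideal to $S$, so that $\fn_{\le N}=\fq_{\le N}$. The ring $S_\fq/\fn S_\fq$ is a quotient of $C$ of dimension $2\delta$ over $\kappa$. By the claim it has a basis of monomials in $U$ of degree at most $\sigma$. Their products with the monomials in $T$ of degree at most $N-\sigma$ are $k$-linearly independent modulo $\fn$. With \eqref{eq:chardin} we get $2\binom{N-\sigma+e}{e}\le\binom{N+e}{e}$. But $e\sigma\le esD\le N/4$, so
\[
  \binom{N-\sigma+e}{e}\Big/\binom{N+e}{e}=\prod_{i=1}^e\Bigl(1-\frac{\sigma}{N+i}\Bigr)\ge1-\frac{e\sigma}{N}\ge\frac34,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\fp\subseteq S$ be a prime of height $c$ with $\fp_{\le d}\ne0$. There are an integer $D$ with $d\le D\le n^{3c}d$, a prime $\fq$ of some height $s\ge1$ with $\fp_{\le D}\subseteq\fq\subseteq\fp$, and $P_1,\dots,P_s\in\fq$ of degree at most $D/n$, such that some $s\times s$ minor of $(\partial P_i/\partial X_j)$ is not in $\fp$.
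\end{lemma}

\begin{proof}
Put $D_j=n^{3j}d$, and let $s_j$ be the least height of a prime between $\fp_{\le D_j}$ and $\fp$. Since $1\le s_0\le\dots\le s_c\le c$, we have $s_j=s_{j+1}=:s$ for some $j<c$. Let $D=D_{j+1}$, and let $\fq$ be a prime of height $s$ between $\fp_{\le D}$ and $\fp$. It is minimal over $\fp_{\le D_j}$. By Lemma~\ref{lem:radical}, $S_\fq$ has a regular system of parameters $P_1,\dots,P_s\in\fq$ of degree at most $n^2D_j=D/n$. As $k$ is perfect, some $s\times s$ Jacobian minor is not in $\fq$. It has degree at most $D$, so it is not in $\fp$ either.
\end{proof}

\subsection{A zero estimate}

Let $\Omega\supseteq k$ be an algebraically closed valued field with $v$ trivial on $k$. Fix a point $x\in\Omega^n$ with $v(x)>0$, and $0<\gamma\in v\Omega$. Call an irreducible closed subvariety $Y\subseteq\mathbb A^n_k$ \emph{far} if $v(x-z)\le2\gamma$ for all $z\in Y(\OO_\Omega)$. A variety missing the origin is far.

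\begin{proposition}\label{prop:zero}
Let $M,D_0,\dots,D_{n-1}$ be positive integers. Suppose that $\{0\}$ is far. Suppose also that for each $Y$ which is not far, of codimension $c$ say, there is $H_Y\in S_{\le D_c}$, not identically zero on $Y$, with
\begin{equation}\label{eq:small}
  2v(H_Y(x))\ge\min\{M\gamma,\,v(x-z)\}\qquad\text{for all }z\in Y(\OO_\Omega).
\end{equation}
Then $M\le2^{n+1}D_0\cdots D_{n-1}$.
\end{proposition}

\begin{proof}
Start with $\mathbb A^n$. Whenever a variety $Y$ already obtained is not far, add the components of $Y\cap\{H_Y=0\}$ through the origin. This produces a finite family $\mathcal Y$.

\emph{Reduction to power series.} Write $\gamma=v(\pi)$. The conditions $v(x)>0$ and $0<v(\pi)<\infty$, farness of the far members of $\mathcal Y$, and \eqref{eq:small} for the other members form a first-order condition on $(x,\pi)$ with parameters in $k$. By quantifier elimination for algebraically closed nontrivially valued fields, it is satisfied by a tuple in $\overline{k((t))}$. Every finite extension of $k((t))$ is again a Laurent series field over $k$. We may therefore assume that $x$ and $\pi$ have entries in $tk[[t]]$ and that $\gamma=\ord_t\pi$. By model completeness, the conditions then hold for the integral points $z$ of every valued extension of $k((t))$.

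\emph{Multiplicities.} Put
\[
  R=k[[t]][X]_{(t,X)},\qquad \fa=(X_1-x_1,\dots,X_n-x_n,\pi^M).
\]
For $Y\in\mathcal Y$ with ideal $\fp$, the ring $R_Y=R/\fp R$ is a local domain of dimension $\dim Y+1$. Put $\mu(Y)=\mult(\fa,R_Y)$. Then $\mu(\mathbb A^n)=M\gamma$. If $0\ne h\in R_Y$ is integral over $\fa R_Y$, then
\begin{equation}\label{eq:cut}
  \mu(Y)\le\mult(\fa,R_Y/hR_Y).
\end{equation}
Indeed, adjoining $h$ to the ideal changes neither side, and for $h$ in the ideal this is \cite[Thm.~14.9]{Matsumura}.

Integrality can be tested on the valuations $w$ dominating $R_Y$. Such a $w$ extends the $t$-adic valuation, the image $z$ of $X$ is a $w$-integral point of $Y$, and
\[
  w(\fa)=\min\{M\gamma,\,w(x-z)\}.
\]
If $Y$ is far, it follows that $\pi^2$ is integral over $\fa R_Y$. Modulo $t$, the ideal $\fa$ becomes the maximal ideal of $\OO_{Y,0}$. So \eqref{eq:cut} gives
\[
  \mu(Y)\le2\gamma\mult(\fa,R_Y/tR_Y)\le2\gamma\deg Y .
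\]
If $Y$ is not far, then $w(H_Y(z))\ge\min\{w(H_Y(x)),w(x-z)\}$, so $H_Y^2$ is integral over $\fa R_Y$ by \eqref{eq:small}. Let $Y_i$ be the components of $Y\cap\{H_Y=0\}$ through the origin and $m_i$ their intersection multiplicities. From \eqref{eq:cut}, the associativity formula \cite[Thm.~14.7]{Matsumura} and B\'ezout's theorem we obtain
\[
  \mu(Y)\le2\sum_i m_i\,\mu(Y_i),\qquad \sum_i m_i\deg Y_i\le D_c\deg Y .
\]
Descending induction on the codimension $c$ now yields
\[
  \mu(Y)\le2\gamma\deg Y\prod_{j=c}^{n-1}(2D_j)\qquad(Y\in\mathcal Y).
\]
Take $Y=\mathbb A^n$.
\end{proof}

\subsection{Lifting approximate solutions}

The next lemma is Newton's method, together with the observation that it stays on one irreducible component.

\begin{lemma}\label{lem:newton}
Let $L$ be a henselian valued field and $\Omega=\bar L$. Let $Q=(Q_1,\dots,Q_s)\in\OO_L[X]^s$, and let $\Delta$ be an $s\times s$ Jacobian minor of $Q$. Let $x\in\OO_L^n$ and $z\in\OO_\Omega^n$ satisfy $Q(z)=0$ and $2v(\Delta(x))<\rho:=v(x-z)<\infty$. Then $z$ lies on a unique irreducible component $W$ of $V(Q)_\Omega$, this component has codimension $s$, and there is $y\in W\cap\OO_L^n$ with $2v(y-x)>\rho$.
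\end{lemma}

\begin{proof}
Put $\theta=\Delta(x)$. Then $\Delta(z)\sim\theta$, so $V(Q)$ is smooth of codimension $s$ at $z$. This gives the assertions on $W$. Write $X=(X',X'')$ with $\Delta=\det(\partial Q/\partial X')$. Since $v(Q(x))\ge\rho>2v(\theta)$, the Newton form of Hensel's lemma gives $y\in\OO_L^n$ with
\[
  Q(y)=0,\qquad y''=x'',\qquad v(y-x)\ge\rho-v(\theta)>\rho/2 .
\]
It remains to see that $y\in W$. Substitute $X=z+(\theta U',\theta^2U'')$ in $Q$, and multiply by $\theta^{-2}$ times the adjugate of $(\partial Q/\partial X')(z)$. The resulting equations have coefficients in $\OO_\Omega$ and vanish at $U=0$. Their Jacobian matrix in $U'$ at $0$ is the unit $\Delta(z)/\theta$ times the identity. They thus define an $\OO_\Omega$-scheme with generic fibre $V(Q)_\Omega$ which is smooth at the origin of the special fibre. Its local ring there is a domain, since a smooth scheme over a normal base is normal. Both $y$ and $z$ specialize to that origin, so they lie on a common component.
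\end{proof}

\thmGreenberg*

\begin{proof}
Put $M=M(n,d)$ and suppose there is no such $y$. In particular, $x$ is not a common zero of the $f_i$. Translating by the residue of $x$, we may assume $v(x)>0$. Then $f_i(0)=0$ for all $i$. As $y=0$ does not work, $v(x)\le\gamma$, so $\gamma>0$.

We apply Proposition~\ref{prop:zero} with $k=\bar K$, $\Omega=\bar L$ and $D_c=n^{3c}d$. The origin is far. Let $Y$ be a variety of codimension $c$ which is not far, with ideal $\fp\subseteq k[X]$. If some $f_i\notin\fp$, take $H_Y=f_i$. Otherwise let $D$, $\fq$ and $P_1,\dots,P_s$ be as in Lemma~\ref{lem:smooth}. Note that all $f_i$ lie in $\fq$.

Write $P_i=\sum_j\omega_jP_{ij}$, where the $\omega_j\in k$ are linearly independent over $K$ and the $P_{ij}\in K[X]$ have degree at most $D/n$. Since $L$ has residue field $K$, we have $v(\sum_j\omega_jl_j)=\min_jv(l_j)$ for all $l_j\in L$. Hence
\[
  v(P_{ij}(x))\ge v(P_i(x))\ge v(x-z)\qquad\text{for all }z\in Y(\OO_\Omega).
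\]
If some $P_{ij}\notin\fp$, take $H_Y=P_{ij}$.

In the remaining case all $P_{ij}$ lie in $\fp_{\le D}\subseteq\fq$. By multilinearity of the determinant, we can select $Q_i=P_{ij_i}\in K[X]$ with an $s\times s$ Jacobian minor $\Delta\notin\fp$. We have $\deg\Delta\le D\le D_c$, and we claim that $H_Y=\Delta$ satisfies \eqref{eq:small}. As $Y$ is not far, it suffices to check this for points $z$ with $\rho=v(x-z)>2\gamma$. Here $\rho<\infty$, since the $f_i$ vanish at $z$. Suppose that $2v(\Delta(x))<\rho$, and take $W$ and $y$ from Lemma~\ref{lem:newton}. The variety $V(\fq)_\Omega$ is irreducible of codimension $s$, contains $z$ and lies in $V(Q)_\Omega$. So it equals $W$. Then $f_i(y)=0$ for all $i$ and $v(y-x)>\gamma$, contrary to our assumption. This proves the claim.

Proposition~\ref{prop:zero} now gives
\[
  (3n)^{2n^2}d^n=M\le2^{n+1}n^{3n(n-1)/2}d^n,
\]
which is false.
\end{proof}

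The classical setting, with coefficients depending on $t$, follows at once.

\begin{corollary}\label{cor:greenberg}
Let $K$ be a field, let $f$ be a tuple of polynomials in $K[t,X]$ of total degree at most $d$, and let $i\ge1$. If $x\in K[[t]]^n$ and $\ord_tf(t,x)>M(n+1,d)\,i$, there is $y\in K[[t]]^n$ with $f(t,y)=0$ and $y\equiv x\pmod{t^{i+1}}$.
\end{corollary}

\begin{proof}
Theorem~\ref{thmC} gives a zero $(t',y')\equiv(t,x)\pmod{t^{i+1}}$. Apply the continuous $K$-automorphism of $K[[t]]$ sending $t'$ to $t$. It is the identity modulo $t^{i+1}$.
\end{proof}

The order $d^{n+1}$ is optimal. The system $X_1=t^d$, $X_{j+1}=X_j^d$ ($j<n$), $X_n^d=0$ has no solution, but it has one modulo $t^{d^{n+1}}$.

\section{The effective Nullstellensatz}\label{sec:nss}

\subsection{A criterion over arbitrary fields}

We first turn Theorem~\ref{thmC} into a statement about ideal membership.

\begin{lemma}\label{lem:membership}
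Let $K$ be infinite, let $\mathcal V$ be a set of rational valuations of $K(X)$ that are nonnegative on $K[X]$, and put $A=\bigcap_{v\in\mathcal V}\OO_v$. Suppose that, for each $v\in\mathcal V$, the field $K$ is existentially closed in every intermediate field of $(K(X),v)^h/K$ of transcendence degree less than $n$. If $I$ is generated in degree at most $d$ and $g\in J(Z_K(I))$, then $g^{M(n,d)}\in IA$.
\end{lemma}

\begin{proof}
Put $M=M(n,d)$ and let $f_1,\dots,f_r$ be the given generators. We may assume $g\ne0$, so that $I\ne0$. If $K$ is algebraically closed, then $g^{\max(3,d)^n}\in I$ by Koll\'ar's effective Nullstellensatz \cite{Kollar}. So assume it is not.

Let $v\in\mathcal V$. We claim that $Mv(g)\ge\min_iv(f_i)$. Otherwise Theorem~\ref{thmC}, applied in $K(X)^h$ with $x=X$ and $\gamma=v(g)$, gives a zero $y$ of $I$ with $v(y-X)>v(g)$. Then $g(y)\ne0$. As $I\ne0$, the field $K(y)$ has transcendence degree less than $n$. By hypothesis $I$ has a zero in $K^n$ at which $g$ does not vanish, a contradiction.

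There is a form $\Phi\in K[T_1,\dots,T_r]$ of some degree $b\ge1$ with no nontrivial zero over $K$. To obtain one, homogenize a polynomial without roots, substitute the resulting binary form into itself repeatedly, and set surplus variables equal to zero. Rationality of $v$ gives $v(\Phi(f))=b\min_iv(f_i)$. Write $\Phi=\sum_iT_i\Phi_i$ with forms $\Phi_i$ of degree $b-1$. Then
\[
  g^M=\sum_i\frac{g^M\Phi_i(f)}{\Phi(f)}\,f_i,
\]
and by the claim every coefficient lies in $\OO_v$ for all $v\in\mathcal V$.
\end{proof}

\begin{proposition}\label{prop:criterion}
For every infinite field $K$ and every $n\ge1$, each of the conditions \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thmA} is equivalent to
\begin{enumerate}
\item[$(*)$] $K$ is existentially closed in every rationally valued extension of transcendence degree at most $n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that a regular local ring is dominated by a valuation ring of its fraction field with the same residue field. In particular every point of $K^n$ is the centre of a rational valuation. Taking residues, $g^m\in IA_n(K)$ implies $g\in J(Z_K(I))$. With Lemma~\ref{lem:membership} this proves $(*)\Rightarrow$(iii)$\Rightarrow$(ii).

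Assume (ii). To prove $(*)$ it suffices to treat a finitely generated extension $F/K$. It is separable of transcendence degree at most $n-1$, so $F=K(z_1,\dots,z_n)$ for suitable $z_i$. Inverting some of them, we may assume $z_i\in\OO_F$. Let $I\subseteq K[X]$ be the prime ideal of $z$. Choose a valuation ring $\OO'$ of $K(X)$ dominating $K[X]_I$ with residue field $F$. Composing with the valuation of $F$ gives a rational valuation nonnegative on $K[X]$. Hence $A_n(K)\subseteq\OO'$, and $IA_n(K)$ lies in the maximal ideal of $\OO'$. By (ii), $J(Z_K(I))=I$. So the $K$-points of $V(I)$ are Zariski dense, and $K$ is existentially closed in $F$.
\end{proof}

\subsection{Characterizing large fields}

\thmNSS*

\begin{proof}
By Proposition~\ref{prop:criterion} it suffices to compare (i) with $(*)$. Suppose $K$ is large. Then $(*)$ holds by Theorem~\ref{thmB} if $\operatorname{char}K>(n-1)!$. In the other two cases it is known: a large field is existentially closed in a rationally valued extension if it is perfect \cite[Thm.~17]{Kuhlmann}, or if the transcendence degree is at most three \cite[Rem.~2.4]{ADF}. Conversely, a $K$-point on a smooth curve gives a rational valuation of its function field. As $n\ge2$, condition $(*)$ implies that the curve has infinitely many $K$-points. So $K$ is large.

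For the last assertion take the standard example
\[
  I=(X_1^d,\ X_1-X_2^d,\ \dots,\ X_{n-1}-X_n^d),\qquad g=X_n\in J(Z_K(I)).
\]
The polynomials $X_1-X_2^d,\dots,X_{n-1}-X_n^d,X_n$ are coordinates on $\mathbb A^n$. Let $v$ be the lexicographic monomial valuation in these coordinates for which $X_n$ has the least positive value. It is rational, and every generator of $I$ has value at least $d^nv(g)$. Hence $g^m\in IA_n(K)$ forces $m\ge d^n$.
\end{proof}

Finally, let $A_n^{\mathrm{disc}}(K)\supseteq A_n(K)$ be defined like $A_n(K)$, using only the valuations with value group isomorphic to $\ZZ$. For this ring no assumption on the characteristic is needed.

\begin{corollary}\label{cor:discrete}
Let $K$ be any infinite field and $n\ge2$. Then $K$ is large if and only if $A_n^{\mathrm{disc}}(K)\in\W_{K,n}$. In that case the exponent $M(n,d)$ suffices for ideals generated in degree at most $d$.
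\end{corollary}

\begin{proof}
Since $K((t))$ has infinite transcendence degree over $K$, every $z\in K[[t]]^n$ is a limit of algebraically independent tuples. Each such tuple induces a discrete rational valuation on $K(X)$. Suppose $I$ vanishes at $z$ and $g(z)\ne0$. Along these valuations the value of $I$ tends to infinity, while that of $g$ is eventually constant. Thus
\begin{equation}\label{eq:disc}
  g^m\in IA_n^{\mathrm{disc}}(K)\ \Longrightarrow\ g\text{ vanishes at every zero of $I$ in }K[[t]]^n .
\end{equation}

Let $K$ be large. The henselization of $K(X)$ at a discrete rational valuation embeds over $K$ into $K((t))$, so Lemma~\ref{lem:membership} applies. Together with \eqref{eq:disc} it gives the Nullstellensatz with exponent $M(n,d)$.

Conversely, assume $A_n^{\mathrm{disc}}(K)\in\W_{K,n}$. The function field of a smooth curve with a $K$-point is separable over $K$ and embeds into $K((t))$. As $n\ge2$, it has the form $K(z)$ with $z\in K[[t]]^n$. By \eqref{eq:disc}, the ideal $I$ of $z$ satisfies $J(Z_K(I))=I$. So the curve has infinitely many $K$-points.
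\end{proof}

\end{document}
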